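\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\QZ}{\mathbb{Q}/\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{char}

\title{Retract Rationality for Abelian Extensions\\ of Metacyclic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Kang proved that $\C(V)^G$ is retract rational whenever the finite group $G$ has an abelian normal subgroup $H$ with $G/H$ cyclic. We weaken the assumptions on the group and on the ground field.
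Theorem 1. It suffices that $G/H$ be metacyclic and act on $H$ through a cyclic group; if $G$ is a $p$-group, the field is then stably rational.
Theorem 2. The normality of $H$ may be dropped for groups of odd order: the same conclusions hold when $G=AC$ with $A$ abelian, $C$ cyclic and $[G:AG']\not\equiv2\pmod4$.
Theorem 3. The metacyclic $p$-groups form the largest quotient-closed class of $p$-groups which can serve as $G/H$ in Theorem 1.
Theorem 4. For each $e$, we determine the infinite fields of characteristic prime to $e$ over which Kang's theorem holds for all $G=H\gen{\tau}$ with $H^e=\tau^e=1$.
\end{abstract}

\section{Introduction}

Let $k$ be an infinite field. A finitely generated extension $L$ of $k$ is \emph{stably $k$-rational} if some $L(y_1,\ldots,y_m)$ is purely transcendental over $k$. Following Saltman \cite{Sa1}, it is \emph{retract $k$-rational} if it is the quotient field of an affine $k$-domain whose identity map factors through a ring $k[X_1,\ldots,X_n][1/f]$. The first property implies the second.

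For a finite group $G$, write $k(G)$ for the field of invariants of the regular representation. By the no-name lemma it is stably isomorphic to $k(V)^G$ for every faithful representation $V$. Its retract rationality is equivalent to the existence of a generic $G$-polynomial over $k$. For $k=\C$ it forces the vanishing of the Bogomolov multiplier $B_0(G)$, the group of classes in $H^2(G,\QZ)$ which vanish on all bicyclic subgroups \cite{Bo}, \cite[Theorems 1.2 and 3.2]{Ka3}. Our starting point is the following result.

\begin{theorem}[Kang {\cite[Theorem 5.10]{Ka3}}]\label{t1.1}
Let $G=H\gen{\tau}$ with $H$ an abelian normal subgroup, and let $e$ be the least common multiple of $\exp H$ and the order of $\tau$. If $\zeta_e\in k$, then $k(V)^G$ is retract $k$-rational for every representation $V$ of $G$ over $k$.
\end{theorem}

The closest related results known to us concern split extensions or central ones. For semidirect products with abelian kernel, see \cite[Theorem 1.12 and Proposition 5.2]{Ka2} and \cite[Theorem 1.9]{Ka4}. Given enough roots of unity, $k(G)$ is rational for metacyclic $p$-groups \cite{Ka1} and for certain other metacyclic groups \cite{KZ}. Central extensions of metacyclic $p$-groups are treated in \cite{MI}. The extensions in our main theorem need be neither split nor central.

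\begin{theorem}\label{t1.2}
Let $H$ be an abelian normal subgroup of a finite group $G$, with Sylow subgroups $H_p$. Assume that
\begin{enumerate}
\item[\rm(i)] $G/H$ is metacyclic;
\item[\rm(ii)] for each prime $p$, the Sylow $p$-subgroups of $G/C_G(H_p)$ are cyclic (this holds if $G/C_G(H)$ is cyclic);
\item[\rm(iii)] for each prime $p$ dividing $|G|$, $\ch k\ne p$ and $k(\zeta_p)$ contains all roots of unity of $p$-power order (this holds if $k=\C$).
\end{enumerate}
Then $k(V)^G$ is retract $k$-rational for every representation $V$ of $G$ over $k$. If moreover $G$ is a $p$-group and $\zeta_p\in k$, then $k(V)^G$ is stably $k$-rational.
\end{theorem}

As an application, we remove the normality assumption of Theorem \ref{t1.1} for a class of groups which includes all those of odd order.

\begin{theorem}\label{t1.3}
Let $G=AC$ be a finite group, where $A$ is an abelian subgroup and $C$ is a cyclic subgroup. Assume that $[G:AG']\not\equiv 2\pmod 4$ and that $k$ satisfies {\rm(iii)}. Then both conclusions of Theorem \ref{t1.2} hold.
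\end{theorem}

We have not been able to decide whether the congruence condition is needed.

Assumption (ii) cannot be omitted: the groups of order $p^5$ in the isoclinism family $\Phi_{10}$ have $G'$ abelian, $G/G'\simeq C_p\times C_p$ and $B_0(G)\neq0$ \cite{HKK}. Assumption (i) is optimal in the following sense, modelled on Barge's characterization of groups with cyclic Sylow subgroups \cite{Ba}, \cite[Theorem 6.6]{Ka3}.

\begin{theorem}\label{t1.4}
Let $Q$ be a finite $p$-group. Let $\mathcal E(Q)$ be the class of finite $p$-groups $G$ having an abelian normal subgroup $H$ such that $G/H$ is a quotient of $Q$ and $G/C_G(H)$ is cyclic. Then these conditions are equivalent:
\begin{enumerate}
\item[\rm(a)] $Q$ is metacyclic;
\item[\rm(b)] $\C(G)$ is stably $\C$-rational for all $G\in\mathcal E(Q)$;
\item[\rm(c)] $B_0(G)=0$ for all $G\in\mathcal E(Q)$.
\end{enumerate}
\end{theorem}

Our last theorem contains Theorem \ref{t1.1}. It also shows that (iii) cannot be weakened if all groups involving the given primes are to be covered.

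\begin{theorem}\label{t1.5}
Let $e\ge1$ with $\ch k\nmid e$. Then these conditions are equivalent:
\begin{enumerate}
\item[\rm(a)] $k(\zeta_{p^a})=k(\zeta_p)$ for every prime power $p^a>1$ dividing $e$;
\item[\rm(b)] $k(V)^G$ is retract $k$-rational for every finite group $G=H\gen\tau$ with $H$ abelian normal and $H^e=\tau^e=1$, and every representation $V$ over $k$.
\end{enumerate}
\end{theorem}

Here is the idea behind Theorem \ref{t1.2}. The abelian normal subgroups of $G$ with abelian quotient are in general acted on by a non-cyclic group, so the method of \cite{Ka3} does not apply to them. As in Saltman's work \cite{Sa2}, we translate the extension into the vanishing of certain Brauer classes. We show that these classes become cup products after a suitable parametrization, and that all the cup products have a common factor after a change of variables. Such conditions also describe a second, abelian-by-cyclic group. Kang's transitivity theorem carries the conclusion from that group back to $G$.

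Section 2 collects facts on lattices and tori, and Section 3 derives from them criteria for comparing two groups. Theorem \ref{t1.2} is proved in Section 4, Theorem \ref{t1.3} in Section 5, and Theorems \ref{t1.4} and \ref{t1.5} in Section 6.

\medskip\noindent\textbf{Standing notations.}
The field $k$ is infinite, $\zeta_n$ is a primitive $n$-th root of unity, and $C_n$ is a cyclic group of order $n$. A group is metacyclic if it has a cyclic normal subgroup with cyclic quotient. We write $G'$ for the derived subgroup and $[g,h]=ghg^{-1}h^{-1}$. The absolute Galois group of a field $F$ is $\Gamma_F$. By a \emph{$G$-torsor} we mean a continuous homomorphism $\Gamma_F\to G$, where $F$ is any field containing $k$.

\section{Lattices and tori}

Let $\pi$ be a finite group. A $\pi$-lattice $M$ is \emph{invertible} if it is a direct summand of a permutation lattice. It is \emph{flabby} (resp.\ \emph{coflabby}) if $\hat H^{-1}(\pi',M)=0$ (resp.\ $H^1(\pi',M)=0$) for all subgroups $\pi'$. A torus is \emph{quasi-trivial} if its character lattice is a permutation lattice.

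\begin{theorem}\label{t2.1}
{\rm(1) \cite{CTS1}} Let $M$ be invertible. Then $M$ is flabby, $\Ext^1_\pi(M,M')=0$ for $M'$ coflabby, and $\Ext^1_\pi(M',M)=0$ for $M'$ flabby.

{\rm(2) (Endo and Miyata \cite{EM}; see \cite[Theorem 4.2]{KZ})} Let $\pi=\gen\sigma$ be cyclic. Every flabby lattice $M$ is invertible. It is stably permutation if and only if, for every divisor $e$ of $|\pi|$, the $\Z[\zeta_e]$-module $(M/\Phi_e(\sigma)M)/\mathrm{torsion}$ is free, $\Phi_e$ being the cyclotomic polynomial.

{\rm(3) \cite{CTS1}, \cite[Theorem 3.14]{Sa1}} A torus $T$ over an infinite field $F$ with invertible character lattice is retract $F$-rational, and $H^1(F,T)=0$. If the lattice is stably permutation, then $T$ is stably $F$-rational.
\end{theorem}

\begin{theorem}[{\cite[Theorem 4.2, Lemmas 3.4 and 5.2]{Ka3}}]\label{t2.2}
Let $k\subset K\subset L$ be finitely generated extensions with $L$ retract $K$-rational. Then $L$ is retract $k$-rational if and only if $K$ is.
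\end{theorem}

Let $B$ be a finite $\pi$-module. We call a morphism $\mathcal P\to B$ a \emph{full cover} if $\mathcal P$ is a permutation lattice and $\mathcal P^{\pi'}\to B^{\pi'}$ is onto for all subgroups $\pi'$. One is obtained by taking a summand $\Z[\pi/\pi']$ for each $\pi'$ and each element of $B^{\pi'}$. The next two lemmas are variants of arguments of Colliot-Th\'el\`ene and Sansuc \cite{CTS2}; the computation of ideal classes follows \cite{KZ}.

\begin{lemma}\label{l2.3}
Let $B$ have $p$-power order, and let $M$ be the kernel of a full cover $\mathcal P\to B$. If $\pi$ has cyclic Sylow $p$-subgroups, then $M$ is invertible. If $\pi$ is a cyclic $p$-group, then $M$ is stably permutation.
\end{lemma}

\begin{proof}
The lattice $M$ is coflabby. Choose an exact sequence $0\to M\to\mathcal P'\to M'\to0$ with $\mathcal P'$ permutation and $M'$ flabby. The $p$-part of $\Ext^1_\pi(M',M)$ vanishes, because $M'$ is invertible over a Sylow $p$-subgroup. For a prime $\ell\neq p$, its $\ell$-part equals that of $\Ext^1_\pi(M',\mathcal P)=0$. So the sequence splits.

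Let $\pi$ be a cyclic $p$-group. Then $(M/\Phi_e(\sigma)M)/\mathrm{torsion}$ has $p$-power index in the free module $(\mathcal P/\Phi_e(\sigma)\mathcal P)/\mathrm{torsion}$. Its ideal class is therefore a power of the class of the unique prime of $\Z[\zeta_e]$ above $p$. That prime is principal.
\end{proof}

\begin{lemma}\label{l2.4}
Let $F$ contain $\zeta_{p^a}$ for all $a$. Let $\pi$ be a cyclic $p$-group, $\Gamma_F\to\pi$ a continuous homomorphism, and $B$ a finite $\pi$-module killed by $p^N$.

{\rm(1)} For a full cover $\mathcal P\to B$, the map $H^1(F,\mathcal P/p^N\mathcal P)\to H^1(F,B)$ is onto.

{\rm(2)} A class in $H^2(F,B)$ is zero if and only if, for each subgroup $\pi'$ with preimage $\Gamma'\subset\Gamma_F$ and each $\pi'$-invariant character $B\to\QZ$, its image in $H^2(\Gamma',\QZ)$ is zero.
\end{lemma}

\begin{proof}
(1) The tori with cocharacter lattices $M$ and $\mathcal P$ form an exact sequence $0\to B\to T_M\to T_{\mathcal P}\to0$. As $H^1(F,T_M)=0$, the connecting map $T_{\mathcal P}(F)\to H^1(F,B)$ is onto. It factors through the Kummer map $T_{\mathcal P}(F)\to H^1(F,\mathcal P/p^N\mathcal P)$.

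(2) A full cover of $\Hom(B,\QZ)$ embeds $B$ in a quasi-trivial torus $R$ with $H^1(F,R/B)=0$. So $H^2(F,B)\to H^2(F,R)$ is injective. By Shapiro's lemma, each component of this map factors through one of the maps in the statement.
\end{proof}

\section{Criteria for comparing two groups}

\begin{defn}\label{d3.1}
An extension $1\to H\to G\to Q\to1$ of finite groups is \emph{admissible} if $H$ is a direct sum of $Q$-modules $B$ of the following kind: $B$ is an abelian $p$-group for some $p\ne\ch k$, the group $Q/C_Q(B)$ has cyclic Sylow $p$-subgroups, and $p\nmid[k(\zeta_{\exp B}):k]$. Borrowing a term of Serre, we call an admissible extension \emph{negligible} if every $Q$-torsor lifts to $G$. We write $\sim$ for the equivalence relation on finite groups generated by $G\sim Q$ for negligible extensions $G\to Q$.
\end{defn}

Split admissible extensions are negligible, and so are pull-backs of negligible extensions. The obstruction to lifting a torsor lies in $H^2(F,H)$. Its $p$-part may therefore be tested on a Sylow pro-$p$ subgroup of $\Gamma_F$.

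\begin{lemma}\label{l3.2}
{\rm(1)} Let $G\to Q$ be negligible. Then $k(G)$ is retract $k$-rational if and only if $k(Q)$ is. If $G$ is a $p$-group and $\zeta_p\in k$, the two fields are stably isomorphic.

{\rm(2)} If the same $Q$-torsors lift to two admissible extensions $G_1,G_2$ of $Q$, then $G_1\sim G_2$.

{\rm(3)} If $e$ satisfies condition {\rm(a)} of Theorem \ref{t1.5}, then every surjection from $C_e$ is negligible.
\end{lemma}

\begin{proof}
(1) Take faithful representations $V$ of $G$ and $W$ of $Q$, and put $K=k(W)^Q$. Let $\phi:\Gamma_K\to Q$ be given by $k(W)/K$, and let $\psi$ be a lift of $\phi$. Then $k(V\oplus W)^G$ is the function field over $K$ of the twist of $V/H$ by $\phi$. This twist is $V_\psi/H_\phi$, where $H_\phi$ is the twisted group scheme and $V_\psi$ is a $K$-vector space by Hilbert 90. By the no-name lemma it is stably birational to $R/H_\phi$ for any embedding of $H_\phi$ in a quasi-trivial torus $R$.

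For a summand $B$ of $H$, the group $\Gamma_K$ acts on the characters of $B_\phi$ through a subgroup of $Q/C_Q(B)\times\mathrm{Gal}(k(\zeta_{\exp B})/k)$. This subgroup has cyclic Sylow $p$-subgroups, and under the extra assumption it is a cyclic $p$-group. Define $R$ by full covers of these character modules. By Lemma \ref{l2.3}, $R/H_\phi$ is retract (resp.\ stably) $K$-rational. Apply Theorem \ref{t2.2}.

(2) Both projections of $G_1\times_QG_2$ are negligible.

(3) By Kummer theory the $p$-part of the obstruction dies over $F(\zeta_p)$, whose degree is prime to $p$.
\end{proof}

For the rest of this section, $k$ satisfies (iii) of Theorem \ref{t1.2} at the prime $p$, and $Q=P\rtimes S$ with $P$ a $p$-group and $p\nmid|S|$. To compare two extensions of $Q$ by abelian $p$-groups, it suffices to consider $P$-torsors over fields containing all $\zeta_{p^a}$. Whenever the kernels are $p$-groups, we consider only such torsors.

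\begin{defn}\label{d3.3}
A \emph{condition} on $Q$ is a class $\omega\in H^2(P_\omega,\QZ)$, where $P_\omega\subset P$ is normal in $Q$, $P/P_\omega$ is cyclic, and $\gen\omega$ is stable under conjugation by $Q$. A $P$-torsor $\phi$ \emph{satisfies} $\omega$ if $\phi^*\omega=0$ on $\phi^{-1}(P_\omega)$.

Let $p^b$ be the order of $\omega$, and choose a preimage $\omega'\in H^2(P_\omega,p^{-b}\Z/\Z)$. By Shapiro's lemma, $\omega'$ defines an extension of $Q$ by $(\Z/p^b)[Q/P_\omega]$. For a finite set $\Omega$ of conditions, $Q[\Omega]$ denotes the fibre product of these extensions over $Q$.
\end{defn}

The extension $Q[\Omega]\to Q$ is admissible. The obstruction to lifting $\phi$ consists of the pull-backs of conjugates of the classes $\omega'$. By Kummer theory, $H^2(F',p^{-b}\Z/\Z)\to H^2(F',\QZ)$ is injective when $F'$ contains all $\zeta_{p^a}$. Hence \emph{$\phi$ lifts to $Q[\Omega]$ if and only if it satisfies all conditions in $\Omega$}. In particular, the choices do not matter up to $\sim$.

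\begin{lemma}\label{l3.4}
Let $G$ be an extension of $Q$ by an abelian $p$-group $H$, with $P/C_P(H)$ cyclic of order $p^r$. Let $P_j$ be the subgroup of index $p^j$ in $P$ containing $C_P(H)$.

{\rm(1)} If all the groups $H^2(P_j,\QZ)$ are cyclic, then $G\sim Q[\omega_0,\ldots,\omega_r]$ for some $\omega_j\in H^2(P_j,\QZ)$.

{\rm(2)} If $P$ is cyclic, then $G\sim S$.
\end{lemma}

\begin{proof}
The images of the class of the extension under the $P_j$-invariant characters of $H$ form a subgroup of $H^2(P_j,\QZ)$. Take a generator $\omega_j$, and apply Lemmas \ref{l2.4}(2) and \ref{l3.2}(2). If $P$ is cyclic, then all $\omega_j$ are zero, and $Q\to S$ is split and admissible.
\end{proof}

For a class $\omega$ with coefficients in $\QZ$ and commuting elements $g,h$, let $\omega(g,h)\in\QZ$ be the commutator of their lifts in the corresponding central extension. On an abelian group this pairing determines $\omega$.

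\begin{lemma}\label{l3.5}
Let $B$ be a finite abelian group. The map $\omega\mapsto\omega(w,\cdot)$ identifies the classes in $H^2(B\rtimes\gen w,\QZ)$ which vanish on $B$ with the characters of $B^w$ which vanish on the $\gen w$-norms.
\end{lemma}

\begin{proof}
The extension splits and $H^2(\gen w,\QZ)=0$. So these classes form the group $H^1(\gen w,\Hom(B,\QZ))$, which is dual to $\hat H^0(\gen w,B)$ by evaluation of cocycles at $w$.
\end{proof}

\section{A reduction theorem}

\begin{theorem}\label{t4.1}
Let $k$ satisfy {\rm(iii)} at $p$. Let $Q=P\rtimes S$, where $p\nmid|S|$ and $P=U\gen w$ is a $p$-group with $U$ cyclic and normal in $Q$, and with $w$ centralized by $S$. Let $G$ be an extension of $Q$ by an abelian $p$-group $H$ such that $P/C_P(H)$ is cyclic.

{\rm(1)} If $p$ is odd, then $G\sim S$.

{\rm(2)} If $S=1$ and $\zeta_p\in k$, then $k(G)$ is stably $k$-rational.
\end{theorem}

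\begin{proof}
When $S=1$, all groups below are $p$-groups, so $\sim$ preserves the stable isomorphism class of the field. If $p=2$ we assume $S=1$.

\medskip
Step 1. We normalize the data. Let $|U|=p^n$, and let $t:P\to\Z/p^r$ be onto with kernel $C_P(H)$. Choose $N\ge2n+r$ with $w^{p^N}=1$. Pull back $G$ and $Q$ along the negligible extension $C_{p^N}\to Q/US$. Thus we may assume that $P=U\rtimes\gen w$ with $w$ of order $p^N$. For $j\le r$ the $\gen{w^{p^j}}$-norm kills $U$, so all elements of $Uw^{p^j}$ have order $p^{N-j}$.

Let $p^d$ be the index of $t(U)$ in $\Z/p^r$. If $d=r$, the preimage of $U$ in $G$ is abelian, and Lemma \ref{l3.4}(2) gives $G\sim S$. Assume $d<r$. We may choose $t$, $w$ and a generator $u$ of $U$ such that one of the following holds:
\begin{enumerate}
\item[(A)] $d>0$, $t(w)=1$, $t(u)=p^d$, and $S$ acts trivially on $P$;
\item[(B)] $d=0$, $t(w)=0$ and $t(u)=1$.
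\end{enumerate}
Indeed, $S$ acts on $\Z/p^r$ and fixes $t(w)$. A non-trivial automorphism of order prime to $p$ of a cyclic $p$-group has no non-zero fixed point on any subquotient. If $d>0$, then $t(w)$ is a generator, so $S$ acts trivially on $t(U)\ne0$ and hence on $U$. If $d=0$, then either $S$ acts non-trivially on $U$, which forces $t(w)=0$, or it acts trivially and we may multiply $w$ by a power of $u$.

Identify $U$ with $\Z/p^n$ by $u\mapsto1$. Let $w$ act as multiplication by the positive integer $\theta$, with $\theta=1$ if $n=1$. Since $t$ is a homomorphism,
\[
\theta\equiv1\pmod{p^{r-d}},\qquad \theta^{p^d}\equiv1\pmod{p^r}.
\]
The case $p^r=2$, $\theta\equiv3\pmod4$ is postponed to Step 6. In all other cases, for $f\ge0$,
\begin{equation}\label{e1}
\sum_{0\le a<p^f}\theta^{ap^d}=p^f\epsilon_f,\qquad p\nmid\epsilon_f,\qquad\epsilon_f\equiv1\pmod{p^{r-1}}.
\end{equation}
This follows by writing the sum as a product of $f$ factors $1+x+\cdots+x^{p-1}$, where $x\equiv1\pmod{p^r}$, and $x\equiv1\pmod4$ if $p=2$.

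\medskip
Step 2. We divide the conditions into two sets. For $j\le d$ we have $P_j=U\rtimes\gen{w^{p^j}}$. For $j>d$ we have $P_j=p^{j-d}U\rtimes\gen{w'}$, where $w'=u^{-1}w^{p^d}$ in case (A) and $w'=w$ in case (B). By Lemma \ref{l3.5}, each $H^2(P_j,\QZ)$ is cyclic of order at most $p^n$. So $G\sim Q[\omega_0,\ldots,\omega_r]$.

For $j>d$, restriction from $P_d=U\rtimes\gen{w'}$ to $P_j$ corresponds to restriction of characters from $U^{w'}$ to a subgroup, and so is onto. Choose $\alpha_j\in H^2(P_d,\QZ)$ restricting to $\omega_j$. By corestriction, a torsor satisfying $\omega_j$ also satisfies $p^{j-d}\alpha_j$. Hence $G\sim Q[\Omega^-]\times_QQ[\Omega^+]$, where
\[
\Omega^-=\{\omega_j:j\le d\}\cup\{p^{j-d}\alpha_j:j>d\},\qquad\Omega^+=\{\omega_j:j>d\}.
\]

\medskip
Step 3. We parametrize the torsors satisfying $\Omega^-$. For $j\le d$ the group $\gen{w^{p^j}}$ is a retract of $P_j$, so the classes $\omega'$ defining $Q[\Omega^-]$ may be chosen to vanish on it. As $S$ centralizes $w$, the extension then splits over $\gen w$. Thus the Sylow $p$-subgroup of $Q[\Omega^-]$ is $B\rtimes\gen w$, where $B$ is the preimage of $U$. Both $U$ and $w^{p^d}$ act trivially on $\ker(B\to U)$. In particular $B$ is abelian, and it is killed by $p^{2n}$.

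Let $U_{(i)}$ be the image of $B^{w^{p^i}}$ in $U$. Write $U_{(d)}=p^fU$ with $0\le f\le n$, and put $l=d+f$. Then
\begin{equation}\label{e2}
U_{(i)}=n_ip^fU\quad(i<d),\qquad U_{(i)}=p^{\max(l-i,0)}U\quad(i\ge d)
\end{equation}
for some integers $n_i$. The first formula holds because $U_{(i)}\subset U_{(d)}$. For the second, note that $b\in B$ is fixed by $w^{p^i}$ if and only if $\sum_{a<p^{i-d}}w^{ap^d}b$ lies in $B^{w^{p^d}}$. The latter group is the full preimage of $p^fU$. Now use \eqref{e1}.

Put $I=\{0,\ldots,d-1\}\cup\{l\}$. Define a $\gen w$-module and a surjection
\[
\Lambda=\bigoplus_{i\in I}(\Z/p^N)\bigl[\gen w/\gen{w^{p^i}}\bigr]\,\xi_i\longrightarrow U,\qquad
\xi_l\mapsto1,\quad \xi_i\mapsto n_ip^f\ \ (i<d).
\]
By \eqref{e2} this map factors through $B$. By \eqref{e1} and \eqref{e2}, it sends $\Lambda^{w^{p^i}}$ onto $U_{(i)}$ for every $i$. So, for a full cover $\mathcal P\to B$, the map $\mathcal P/p^N\mathcal P\to U$ factors through $\Lambda$. By Lemma \ref{l2.4}(1), for every torsor $\Gamma_F\to\gen w$, the groups $H^1(F,\Lambda)$ and $H^1(F,B)$ have the same image in $H^1(F,U)$.

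Let $S$ act on $\Lambda$ by the unique character $S\to(\Z/p^N)^\times$ lifting its action on $U$. Put $\Pi=\Lambda\rtimes\gen w$ and $Q_1=\Pi\rtimes S$. Then $Q_1\to Q$ is admissible, and we have just seen that the same torsors lift to $Q_1$ and to $Q[\Omega^-]$. Hence
\[
G\sim Q_1\times_QQ[\Omega^+].
\]

\medskip
Step 4. We show that the conditions in $\Omega^+$ become cup products on $\Pi$. Let $s:\Pi\to\Z/p^N$ be the exponent of $w$, and let $c_i:\Pi\to\Z/p^N$ be the augmentation of the $i$-th component of $\Lambda$. These characters are coordinates on $E=\Pi/\Pi'\simeq(\Z/p^N)^{d+2}$. Define
\[
c=c_l+p^f\sum_{i<d}n_ic_i,\qquad
\tilde t=\begin{cases}s+p^dc&\text{in case (A)},\\ c&\text{in case (B)}.\end{cases}
\]
Since $\theta\equiv1\pmod{p^{r-d}}$, the character $\tilde t$ agrees with $t$ modulo $p^r$. So the preimage of $P_j$ in $\Pi$ is the preimage of $E_j=\{g\in E:\tilde t(g)\equiv0\bmod p^j\}$.

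For characters $a,b$ with values in $\Z/p^N$ and $\nu\in p^{-N}\Z/\Z$, let $\nu(a\cup b)$ be the class of the cocycle $(g,h)\mapsto\nu a(g)b(h)$. We claim that, for $j>d$, there is $\nu_j$ with
\begin{equation}\label{e3}
\alpha_j=\nu_j(s\cup c)\quad\text{on }\Lambda\rtimes\gen{w^{p^d}}.
\end{equation}
Both sides vanish on $\Lambda$, the left side because $U$ is cyclic. By Lemma \ref{l3.5} it suffices to compare their pairings with $w^{p^d}$. The group $\Lambda^{w^{p^d}}$ is generated by the elements $w^h\xi_i$ $(i<d)$ and $w^h\eta$, where $\eta=\sum_{a<p^f}w^{ap^d}\xi_l$.

Put $a_j=\alpha_j(w^{p^d},\cdot)$. An element of $U_{(d)}$ has a lift to $B$ commuting with $w^{p^d}$. Since $p^{j-d}\alpha_j\in\Omega^-$, the values of $a_j$ on $U_{(d)}$ are therefore killed by $p^{r-d}$. Thus they are fixed by $\theta$, and also by $\epsilon_f$ if $d>0$. Put $\mu_j=a_j(\epsilon_fp^f)$. The pairings of the two sides of \eqref{e3} with $w^{p^d}$ are
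\[
\begin{array}{c|cc}
&\alpha_j&\nu_j(s\cup c)\\ \hline
w^h\eta&\mu_j&p^{l}\nu_j\\
w^h\xi_i\ (i<d)&n_i\mu_j&n_ip^{l}\nu_j
\end{array}
\]
So any $\nu_j$ with $p^l\nu_j=\mu_j$ gives \eqref{e3}. Such a $\nu_j$ is killed by $p^{r+f}$, hence by $p^N$.

Put $Q_2=E\rtimes S$, and let $\Theta$ consist of the restrictions of $\nu_j(s\cup c)$ to $E_j$ for $j>d$. These are conditions on $Q_2$. By \eqref{e3} and Lemma \ref{l3.2}(2), applied over $Q_1$,
\[
G\sim Q_1\times_{Q_2}Q_2[\Theta].
\]

\medskip
Step 5. We regard the last group as an extension of $Q_2$. It is admissible, because $E$ acts on $\Pi'$ through $\gen w$.

Consider an $E$-torsor $(s,(c_i))$ over $F$. Let $L_i$ be the Galois algebra of degree $p^i$ defined by $s$ modulo $p^i$, and view $c_i$ in $F^\times/F^{\times p^N}$. By Shapiro's lemma, the torsor lifts to $\Pi$ if and only if each $c_i$ is a norm from $L_i$. This means that the cyclic algebras $(L_i,c_i)$ split, that is, that the torsor satisfies the conditions $p^{-i}(s\cup c_i)$. Hence
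\[
G\sim Q_2[\Theta'],\qquad\Theta'=\Theta\cup\{p^{-i}(s\cup c_i):i\in I\}.
\]

Every class in $\Theta'$ vanishes on $\ker\tilde t\subset E$. In case (B) this is clear, as $\ker\tilde t$ is cyclic. In case (A) we have $s=-p^dc$ on $\ker\tilde t$. So all classes $\nu(s\cup c)$ vanish there, and so do the classes $p^{-d}(s\cup c_i)$ and their multiples. The only remaining class is
\[
p^{-l}(s\cup c_l)=p^{-l}(s\cup c)-\sum_{i<d}n_i\,p^{-d}(s\cup c_i),
\]
which therefore vanishes as well.

Since $\ker\tilde t$ lies in every $E_j$, its preimage in $Q_2[\Theta']$ is a central extension of it with trivial commutator pairing. This preimage is thus an abelian normal subgroup with quotient $C_{p^N}\rtimes S$. By Lemma \ref{l3.4}(2), $G\sim S$.

\medskip
Step 6. It remains to treat $p^r=2$, $\theta\equiv3\pmod4$. Here $Q=P$, $n\ge2$, and we are in case (B). The group $U^w$ is generated by $z=u^{2^{n-1}}\in P_1$. By Lemma \ref{l3.5}, $H^2(P,\QZ)$ has order $2$ and restricts isomorphically to $P_1$. Its generator $\beta$ comes from the central extension $\tilde P=\Z/2^{n+1}\rtimes\gen w$, with $w$ acting by $\theta$. By Lemma \ref{l3.4}, $G$ is equivalent to $P$, to $\tilde P$, or to $P[\beta|_{P_1}]$. The first two are equivalent to $1$.

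The third group is the push-out of $\tilde P$ along $\F_2\hookrightarrow\F_2[P/P_1]$. Explicitly it is $\Z/2^{n+1}\rtimes(\gen w\times C_2)$, where $C_2$ acts by $1+2^n$. If $\theta\not\equiv-1\pmod{2^n}$, then $1+2^n$ is a power of $\theta^2$ modulo $2^{n+1}$. This split extension is then admissible, and $G\sim\gen w\times C_2\sim1$.

Finally suppose that $w$ inverts $U$, and define $\tilde P$ using $\theta=-1$. The natural map $R=\tilde P\times\gen z\to P$ is negligible by Lemma \ref{l2.4}(1), because $\Z/2^{n+1}\times\gen z\to U$ is onto on the invariants of every subgroup of $\gen w$. Let $s,z^*:R\to\F_2$ be the exponents of $w$ and of the second factor. By Lemma \ref{l3.5}, $\beta$ pulls back to $\frac12(s\cup z^*)$. Therefore
\[
G\sim R\bigl[\tfrac12(s\cup z^*)|_{\ker t}\bigr]=J\rtimes\tilde P,
\]
where $J$ is obtained by gluing $\F_2[\tilde P/\ker s]$ and $\F_2[\tilde P/\ker t]$ along their invariant lines. In other words, $J$ is the augmentation ideal of $\F_2[C_2\times C_2]$, on which $\tilde P$ acts through $(s,t)$.

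The field $K=k(\tilde P)$ is stably $k$-rational. Let $L/K$ be the biquadratic extension given by $(s,t)$, and let $K_1$ be a quadratic subfield. By the proof of Lemma \ref{l3.2}(1), $k(J\rtimes\tilde P)$ is stably isomorphic to the function field of the $K$-torus
\[
T=(R_{L/K}\Gm)/J=\{(\xi,y):N_{L/K}\xi=y^2\}.
\]
Put $X=\{\xi\in R_{L/K}\Gm:N_{L/K_1}\xi\in\Gm\}$. It is open in an irreducible quadric with a smooth $K$-point, so it is $K$-rational. The homomorphism
\[
R_{K_1/K}\Gm\times X\to T,\qquad(\eta,\xi)\mapsto(\eta\xi,\ N_{K_1/K}\eta\cdot N_{L/K_1}\xi)
\]
has kernel $\Gm$, and it is onto by a dimension count. So $T$ is stably $K$-rational, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.2}]
The assumptions pass to quotients of $G$, so we may take $V$ faithful and consider $k(G)$. Theorem \ref{t4.1}(2) gives the statement on $p$-groups, and in particular settles $2$-groups. Otherwise the largest prime $p$ dividing $|G|$ is odd, and we use induction on the number of prime divisors of $|G|$.

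Write $Q=G/H=U_0\gen{w_0}$ with $U_0$ cyclic and normal. Let $U$ and $w$ be the $p$-parts of $U_0$ and $w_0$, and let $\bar S$ be generated by their prime-to-$p$ parts. The element $w$ centralizes $\bar S$, because $p\nmid|\mathrm{Aut}\,C_{\ell^a}|$ for primes $\ell<p$. So $Q=P\rtimes\bar S$ with $P=U\gen w$.

Write $H=H_p\times H_{p'}$, and let $S$ be the preimage of $\bar S$ in $G/H_p$. Both $G/H_p$ and $P\rtimes S$ are admissible extensions of $Q$ by $H_{p'}$, and they coincide over $\bar S$. For $\ell\ne p$, every $\ell$-subgroup of $Q$ is conjugate into $\bar S$. So the same torsors lift to both, and
\[
G=(G/H_{p'})\times_Q(G/H_p)\ \sim\ (G/H_{p'})\times_Q(P\rtimes S).
\]
The right side is an extension of $P\rtimes S$ by $H_p$, and $P/C_P(H_p)$ is cyclic by (ii). By Theorem \ref{t4.1}(1), $G\sim S$. The group $S$ satisfies the assumptions with the subgroup $H_{p'}$, so the induction applies.
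\end{proof}

\begin{example}
Let $Q=\gen{x,a:x^{p^5}=a^{p^3}=1,\ axa^{-1}=x^{1+p^2}}$ act on $H=\F_p[\gen x/\gen{x^{p^2}}]$, with $a$ acting trivially. Let $G$ be the quotient of $H\rtimes Q$ in which $x^{p^4}$ is identified with the norm element of $H$. Theorem \ref{t1.2} shows that $\C(G)$ is stably rational.

Theorem \ref{t1.1} does not apply to $G$. Indeed, $G'$ is generated by $(x-1)H$ and $x^{p^2}$. The element $x$ acts non-trivially only on the former, and $a$ only on the latter. So $G/C_G(G')$ is not cyclic, and $G$ has no abelian normal subgroup with cyclic quotient.
\end{example}

\section{Products of an abelian and a cyclic group}

Two facts from group theory will be needed.

\begin{theorem}\label{t5.1}
{\rm(1) (It\^o; Conder and Isaacs \cite{CI})} If $G=AC$ is finite with $A$ abelian and $C$ cyclic, then $G'$ is abelian and $G'/(G'\cap A)$ is cyclic.

{\rm(2) (Gasch\"utz, Schenkman \cite[9.2.7]{Ro})} If the last term of the lower central series of a finite solvable group is abelian, then it has a complement.
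\end{theorem}

\begin{lemma}\label{l5.2}
Let $G=A\gen x$ be a $p$-group with $A$ abelian and $m=[G:AG']\neq2$. Then $G$ has an abelian normal subgroup $H$ with $G/H$ metacyclic and $G/C_G(H)$ cyclic.
\end{lemma}

\begin{proof}
Step 1. Put $G_1=AG'=A\gen{x^m}$ and $Z=C_{\gen x}(A)$. Then $C_G(A)=AZ$ is abelian. If $Z\not\subset G_1$, then $AZ\supset G_1$, and we take $H=AZ$. Otherwise we replace $A$ by $AZ$, which does not change $G_1$. So assume $C_G(A)=A$. If $G'\subset A$ we take $H=A$. Assume this is not the case. Then $G$ is not abelian, and $m>1$ because $G'$ lies in the Frattini subgroup.

Put $H=Z(G_1)$. It is normal in $G$, it satisfies $G'\cap A\subset H\subset A$, and $G$ acts on it through the cyclic group $G/G_1$. Put $Q=G/H$ and $\bar A=A/H$. The group $M=Q'\simeq G'/(G'\cap A)$ is cyclic and non-trivial, and $G_1/H=M\rtimes\bar A$. We write $G'$ and $M$ additively.

\medskip
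Step 2. The map $a\mapsto[x,a]$ is a crossed homomorphism $A\to G'$. As $A$ is abelian,
\[
(b-1)[x,a]=(a-1)[x,b]\qquad(a,b\in A).
\]
Let $\delta:\bar A\to M$ be the induced map. Its image generates $M$, so we may choose $a\in A$ such that $\delta(a)$ is a generator. If $\delta(b)=0$, then $[x,b]\in A$. By the formula, $b$ then centralizes $[x,a]$, hence $G'$, and so $b\in H$. Thus $\delta$ is injective.

Let $a$ and $x$ act on $M$ as multiplication by $\theta$ and $\rho$. Both are congruent to $1$ modulo $p$. In $Q$ write $x^m=ya_0$ with $y\in M$ and $a_0\in\bar A$. Since $M\bar A=\gen{x^m}\bar A$, the element $y$ generates $M$. Computing $[x^m,a]$ in two ways, and using $[x,x^m]=1$, we find
\[
(1+\rho+\cdots+\rho^{m-1})\delta(a)=(1-\theta)y,\qquad\delta(a_0)=(1-\rho)y.
\]
If $p=2$, then $4\mid m$, and the first relation allows us to take $\theta\equiv1\pmod4$. Hence, for any $p$, the elements $\delta(a^j)=(1+\theta+\cdots+\theta^{j-1})\delta(a)$ exhaust $M$. So $\bar A=\gen a$. Write $a_0=a^j$. The second relation gives $p\mid j$.

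\medskip
Step 3. Let $q=\gcd(m,j)$ and $u=x^{m/q}a^{-j/q}\in Q$. The group $Q/pM$ has class two and derived subgroup of order $p$. Either $p$ divides $\binom q2$, or $q=2$ and $x^{m/2}$ is central in $Q/pM$. In both cases $u^q\equiv x^ma^{-j}=y$ modulo $pM$. Thus $\gen u$ contains $M$ and is normal. One of $m/q$ and $j/q$ is prime to $p$, so $Q/\gen u$ is cyclic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.3}]
For $p$-groups, combine Lemma \ref{l5.2} with Theorem \ref{t1.2}. In general we first treat $k(G)$. Let $D\subset G'$ be the last term of the lower central series. By Lemma \ref{l5.2}, applied to each Sylow subgroup, $G/D$ satisfies the assumptions of Theorem \ref{t1.2}. The extension $G\to G/D$ splits, so it suffices to show that it is admissible.

Let $X$ be an indecomposable summand of the $G$-module $D$, of $p$-power order. Put $\Delta=G/C_G(X)$, an abelian group. We show that $\Delta$ is cyclic. The group $\bar G=X\rtimes\Delta$ is a quotient of $G$, so $\bar G=\bar A\bar C$. Since $[X,\Delta]=X$, the group $\Delta$ is not a $p$-group. Since $X$ is indecomposable, a non-trivial element of $\Delta$ of order prime to $p$ has no non-zero fixed point on $X$. So the centralizer of any non-trivial element of $\bar G$ of order prime to $p$ is a conjugate of $\Delta$. One of $\bar A$ and $\bar C$ contains such an element, and we may assume that this factor lies in $\Delta$.

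If $\bar A\subset\Delta$, then $X=\bar G'$ is cyclic by Theorem \ref{t5.1}(1). In that case $p$ is odd and $\Delta$ is cyclic. If $\bar C\subset\Delta$, then $\Delta=(\Delta\cap\bar A)\bar C$. The subgroup $\Delta\cap\bar A$ is central in $\bar G$, hence trivial, so again $\Delta$ is cyclic. Thus $G\sim G/D$.

Finally, let $G^*$ be the image of $G$ in $GL(V)$, and let $D^*$ be the image of $D$. The argument just given shows $G^*\sim G^*/D^*$, since it did not use the congruence condition. The group $G^*/D^*$ is a quotient of $G/D$, so Theorem \ref{t1.2} applies to it.
\end{proof}

\begin{remark}
The proof of Lemma \ref{l5.2} breaks down for $m=2$. When $G$ is the holomorph of $C_{16}$, the group $Q$ of Step 1 is the holomorph of $C_8$, which needs three generators.
\end{remark}

\section{Converse theorems}

\begin{proof}[Proof of Theorem \ref{t1.4}]
(a)$\Rightarrow$(b) is contained in Theorem \ref{t1.2}, and (b)$\Rightarrow$(c) was recalled in Section 1. Suppose that $Q$ is not metacyclic. We construct $G\in\mathcal E(Q)$ with $B_0(G)\ne0$.

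\medskip
Step 1. If $Q$ needs three generators, it maps onto $C_p^3$. Otherwise, by Blackburn's theorem \cite[III.11.3]{Hu}, it has a non-metacyclic quotient with derived subgroup of order $p$. By R\'edei's classification \cite{Re}, this quotient is
\[
\gen{a,b:a^{p^m}=b^{p^n}=y^p=1,\ y=[a,b]\text{ central}}
\]
with $m\ge n\ge1$, and $m\ge2$ if $p=2$. Passing to a further quotient, we may assume that $Q$ is $C_p^3$, or the above group with $(p^m,p^n)=(p,p)$ and $p$ odd, or the above group with $(p^m,p^n)=(4,2)$.

\medskip
Step 2. We find a subgroup $Q_1$ of index $p$ and linearly independent classes $\omega,\omega_1,\ldots,\omega_h$ of order $p$ in $H^2(Q,\QZ)$ with the following property: a commuting pair which is not contained in $Q_1$, and on which all $\omega_i$ vanish, generates a cyclic group.

For $C_p^3$ with coordinates $t,c_1,c_2$, take $Q_1=\ker t$, $\omega=\frac1p(c_1\cup c_2)$ and $\omega_i=\frac1p(t\cup c_i)$.

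For the other groups, let $a^*,b^*:Q\to\frac1p\Z/\Z$ be dual to $a,b$. There are classes of order $p$ with $\omega_1(y,\cdot)=a^*$ and $\omega(y,\cdot)=b^*$. For odd $p$ this is the standard description of the Schur multiplier $C_p\times C_p$ of $Q$ \cite{Kar}. For $p=2$, the classes inflated from the dihedral quotients $Q/\gen{a^2}$ and $Q/\gen{a^2y}$ give $a^*+b^*$ and $b^*$. Take $Q_1=\ker a^*$. An element $g\notin Q_1$ has centralizer $\gen{g,y}$, and $\omega_1(g,y)\ne0$. This gives the property.

\medskip
Step 3. Put $G=Q[\omega_1,\ldots,\omega_h,\omega|_{Q_1}]$, with kernel $H$. Then $Q$ acts on $H$ through $Q/Q_1$. Take a commuting pair in $G$. All $\omega_i$ vanish on its image in $Q$. If the image lies in $Q_1$, then $\omega$ vanishes on it by construction. Otherwise $\omega$ vanishes on it by Step 2. So the inflation of $\omega$ lies in $B_0(G)$.

The kernel of inflation is the image of the transgression from $\Hom(H,\QZ)^Q$. It is generated by the $\omega_i$ and by $\mathrm{cor}(\omega|_{Q_1})=p\omega=0$. So it does not contain $\omega$.
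\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.5}]
(a)$\Rightarrow$(b). We may take $V$ faithful. Let a generator of $C_e$ act on $H$ as $\tau$. Then $H\rtimes C_e\to G$ is the pull-back of $C_e\to G/H$, and is negligible by Lemma \ref{l3.2}(3). The extensions $H\rtimes C_e\to C_e$ and $C_e\to1$ are split and admissible. Hence $G\sim1$.

\medskip
(b)$\Rightarrow$(a). Suppose that (a) fails at $p$. Retract rationality of $k(G)$ persists under extension of $k$, so we may assume $\zeta_p\in k$. Let $q$ be the number of roots of unity of $p$-power order in $k$; then $pq\mid e$. We use a variant of a group introduced by Demarche \cite{De}:
\[
G=\gen{x,y,z:x^{pq}=y^{pq}=z^{pq}=1,\ z\text{ central},\ [x,y]=z^q}.
\]
It has the form required in (b), with $H=\gen{y,z}$ and $\tau=x$.

Let $x^*,y^*:G\to\Z/p$ and $z^*:G\to\Z/q$ be the coordinate characters. Let $\partial$ be the connecting map of $0\to\Z/p\to\Z/pq\to\Z/q\to0$. The central extension $G\to G/G'$ has class $\partial z^*\pm x^*\cup y^*$. So in $H^2(G,\Z/p)$ we have
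\[
\gamma:=\partial z^*=\mp\,x^*\cup y^*.
\]
Let $\alpha\in\mathrm{Br}(k(G))$ be the image of $\gamma$.

The class $\alpha$ is unramified at every discrete $k$-valuation of $k(G)$. If the residue field contains $\zeta_{pq}$, then so does the completion, and $\partial z^*$ vanishes there by Kummer theory. If it does not, then the ramification index of any abelian $p$-extension of the completion divides $q$. Since $x^*$ and $y^*$ lift to characters with values in $\Z/pq$, they are then unramified, and so is their cup product.

Suppose that $k(G)$ is retract $k$-rational. Then $\alpha\in\mathrm{Br}(k)$ by Saltman's theorem \cite[Theorem 3.2]{Ka3}. But $\alpha$ splits over the rational function field $L$ of the regular representation, so $\alpha=0$. As $L^\times/k^\times$ is a permutation module, $H^2(G,k^\times)\to H^2(G,L^\times)$ is injective. Hence $\gamma$ vanishes in $H^2(G,k^\times)$.

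This means that the central extension $G\times_{\Z/q}\Z/pq$ defined by $\gamma$ has a character $\chi$ with values in $k^\times$ such that $\chi(1,q)\ne1$. However, $\chi^q=1$, we have $(z,1)^q=(z^q,0)(1,q)$, and $(z^q,0)$ is a commutator. So $\chi(1,q)=1$, a contradiction.
\end{proof}

\end{document}
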